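\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{titlepage}
\begin{center}
\vspace*{2cm}

{\LARGE Type II string duality for targets with abelian isometries and arbitrary spin structures}\\

\vspace{2cm}
{\large Abstract}
\end{center}
\vspace{.3cm}

We determine the T-dual of a type II string on a principal torus bundle with
$H$-flux, for every choice of the left and right spin structures of the target
and for world sheets of any genus. The rule that each dualized circle exchanges
type IIA and type IIB holds exactly when the torus action lifts to both spin
structures. If it lifts to only one, the dual is a type II string of the
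opposite kind, on a $\Z_2$ quotient of the usual dual manifold. If it lifts to
neither, the dual is a type 0 string on a $\Z_2$ or $\Z_2^2$ quotient, which need
not be spin and whose flux can be half-integral. We also prove a T-duality
isomorphism of twisted K-theory for degree one twists that are non-trivial along
the fibre. It shifts the degree by one less than the dimension of the fibre.
\end{titlepage}
\newpage

In \cite{keh}, Kehagias examined the partition function of the $N=(1,1)$
$\sigma$-model under Buscher's transformation \cite{bus}. He found that
dualizing a circle reflects one chiral fermion, with Jacobian $(-1)^{n}$, where
$n$ is the parity of the world-sheet spin structure. He concluded that on a
curved target with $d$ abelian isometries, as on a flat torus \cite{dine},
type IIA and type IIB are exchanged precisely for odd $d$. The sign is now
understood as an invertible phase on the world sheet \cite{dfm,kpt}, and the
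topology of the dual target is known for non-trivial bundles with flux
\cite{bem,brs,kv}.

This argument leaves out the spin structure of the target. The type II
GSO projection is consistent only on a spin manifold \cite{det,kksw}, and it
involves two spin structures on it, one for each chirality \cite{dfm}. T-duality,
however, does not preserve the spin condition: the dual of $S^5$ along the Hopf
fibre is $\CP^2\times S^1$ \cite{dlp,bem}. What happens on a circle with a flat
holonomy is known. Antiperiodic fermions lead to a type 0 dual \cite{bg}, a
holonomy $(-1)^{F_L}$ gives a self-dual theory \cite{akp}, and a rule for
circles twisted by a symmetry is given in \cite{bdv}. For non-trivial bundles,
the most general result known to us is the topological duality of Baraglia
\cite{bar}. It allows the two spin structures to differ by a class pulled back
from the base, and he shows that otherwise no dual exists in his sense.

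Here we will find the dual for all pairs of spin structures, on principal
bundles of any rank with flux. The result is eq.(\ref{main}) below. It comes
with the flux quantization rule (\ref{flux}) and with the isomorphism (\ref{K})
of D-brane charges, which covers twists excluded in \cite{bar}. The world-sheet
derivation uses the standard Gaussian path integral of Buscher's procedure,
while eq.(\ref{K}) is proved independently of it.

Let $\Sigma$ be a closed oriented Euclidean world sheet of genus $g$. For a spin
structure $s$, let $n(s)$ be the number of positive chirality zero modes mod 2,
and put $q_s(u)=n(s+u)+n(s)$ for $u\in H^1(\Sigma,\Z_2)$. We write $n_{L,R}$ and
$q_{L,R}$ for the left and right spin structures $s_{L,R}$, and $a=s_L-s_R$. With
$u\cdot v$ the intersection form, one has \cite{at}
\begin{equation}
q_s(u+v)=q_s(u)+q_s(v)+u\cdot v\,,\qquad q_L(u)+q_R(u)=a\cdot u\,. \label{q}
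\end{equation}

Let the target $M$ be connected and oriented, of dimension $D$, with spin
structures $\kappa_L,\kappa_R$. We regard these as classes in $H^1(\Fr M,\Z_2)$,
where $\Fr M$ is the oriented frame bundle. Their difference is a class
$\xi\in H^1(M,\Z_2)$, the $(-1)^{F_L}$ Wilson line. For a map $X:\Sigma\to M$ we
choose a frame $e$ of $X^*TM$, define the fermionic measure $d\mu_f[e]$ by the
components of the fermions in this frame, and put $u_{L,R}=(X,e)^*\kappa_{L,R}$.
The partition function is $2^{-2g}\sum_{s_L,s_R}Z[s_L,s_R]$, with
\begin{gather}
Z[s_L,s_R]=\int {\cal D}X\,d\mu_f[e]\;\hol(X)\,e^{-S}\,
(-1)^{t_Ln_L+t_Rn_R+Q}\,, \label{Z}\\
Q=a\cdot u_L+q_R(X^*\xi)=a\cdot u_R+q_L(X^*\xi)\,. \label{Q}
\end{gather}
Here $\hol(X)$ is the holonomy of the topological part of the antisymmetric
field and $S$ is the rest of the action. The theory is of type B or A according
as $t=t_L+t_R\in\Z_2$ is 0 or 1. The term $q_R(X^*\xi)$ is the amplitude of
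\cite{dfm}, and these choices exhaust the GSO projections on a smooth target
\cite{det}. We will work at fixed $s_L,s_R$, so the ghosts are spectators and
are omitted.

The term $a\cdot u_L$ makes eq.(\ref{Z}) independent of the frame. Indeed, the
local anomalies of the two chiralities cancel, so only the homotopy class of $e$
matters. A rotation $\Sigma\to SO(D)$ is classified by some
$\rho\in H^1(\Sigma,\Z_2)$ and can be deformed into $SO(2)$. There the
quasi-periodicity of the chiral determinants
$\vartheta[s_L]\,\overline{\vartheta[s_R]}$ \cite{amv} gives
\begin{equation}
d\mu_f\to(-1)^{a\cdot\rho}\,d\mu_f\,, \label{frame}
\end{equation}
which is compensated by $u_L\to u_L+\rho$.

We now take $M$ to be a principal bundle over $B$ with fibre $T=\R^d/\Z^d$,
connection $A^i$, curvature $F^i$, Chern classes $c^i$ and metric
$ds_B^2+G_{ij}A^iA^j$. We assume $\dim B\geq3$, which can be arranged by adding
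free spectator directions. The antisymmetric field consists of a topological
part and of a term $b_{ij}A^i\wedge A^j$, where $b_{ij}$ and $G_{ij}$ are
functions on $B$.

For the topological part we impose the usual condition for a geometric dual, in
the form given in \cite{kv}. It uses differential cochains \cite{hs}, which have
a coboundary $\delta$ and a bilinear product obeying the Leibniz rule. Each
cochain $\check\alpha$ has a form part $\alpha$, and the holonomy of
$\delta\check\alpha$ on a cycle is $\exp 2\pi i\int\alpha$. The 2-cocycles are
circle bundles with connection and the 3-cocycles are antisymmetric fields. The
condition is that there be a second bundle $\tilde M\to B$, with the dual torus
$\tilde T$ as fibre, and a 3-cochain $\sigma$ on $B$ with
$\delta\sigma=-\check F^i\check{\tilde F}_i$. On the total spaces one has
$\check F^i=\delta\check A^i$ and $\check{\tilde F}_i=\delta\check{\tilde A}_i$,
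and the antisymmetric fields of $M$ and $\tilde M$ are
\begin{equation}
\check H=\sigma+\check A^i\check{\tilde F}_i\,,\qquad
\check{\tilde H}=\sigma+\check F^i\check{\tilde A}_i\,. \label{H}
\end{equation}
On $M\times_B\tilde M$ their difference is
$\delta(\check A^i\check{\tilde A}_i)$. Hence two maps $X,\tilde X$ covering the
same $x:\Sigma\to B$ satisfy
\begin{equation}
\widetilde{\hol}(\tilde X)=\hol(X)\,
\exp\Big(2\pi i\int X^*A^i\wedge\tilde X^*\tilde A_i\Big)\,. \label{hol}
\end{equation}
We call $(M,\tilde M)$ an ordinary dual pair.

A lift $X$ of $x$ exists only if $x^*c^i=0$. By Stokes' theorem, a constant
translation $\theta\in T$ multiplies $\hol(X)$ by
$\exp(2\pi i\theta^i\int x^*\tilde F_i)$, so the integral over $\theta$ vanishes
unless $x^*\tilde c_i=0$ as well. The same argument, which uses only the field
strength, applies to $\tilde M$ and to its finite quotients. On both sides of the
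duality, therefore, only maps $x$ along which both bundles are trivial
contribute. We consider only such maps from now on.

Let us see how $T$ acts on the spin structures. With the vertical frame
$G^{-1/2}$, the tangent bundle of $M$ is the pull-back of $E=TB\oplus\R^d$, and
$\Fr M=M\times_B\Fr E$. Restricting $\kappa_L$ and $\kappa_R$ to a $T$-orbit
gives vectors $\ep_L,\ep_R\in\Z_2^d$. Each vanishes exactly when the action lifts
to the corresponding spin bundle. The bundle $\Fr M\to B$ has fibre
$T\times SO(D)$, and a class on the fibre that extends to the total space has
zero transgression. Thus
\begin{equation}
w_2(B)=\ep_{L\,i}\,c^i=\ep_{R\,i}\,c^i \pmod 2\,. \label{w2}
\end{equation}
In particular, if $B$ is not spin the action lifts to neither spin structure.

We put
\begin{equation}
\ep=\ep_L\,,\qquad \zeta=\ep_L+\ep_R\,,
\end{equation}
so that $\zeta$ is the restriction of $\xi$ to the fibre. By world-sheet parity,
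which exchanges $L$ and $R$ and reverses the antisymmetric field, we may exclude
the case $\ep_R=0\neq\ep_L$. The non-zero vectors among $\ep,\zeta$ are then
linearly independent, and we choose a basis of $\Z^d$ in which they are unit
vectors. Let $p=1$ if $\ep\neq0$ and $r=1$ if $\zeta\neq0$, with $p$ or $r$ zero
otherwise. If $p=0$, then $\kappa_L$ descends to $\Fr E$. If $r=0$, then $\xi$
descends to $B$.

The half-periods $\ep/2$ and $\zeta/2$ generate a subgroup
$\Gamma\subset\tilde T$ of order $2^{p+r}$. The dual target will turn out to be
\begin{equation}
N=\tilde M/\Gamma\,.
\end{equation}
The forms $\tilde A_i$ and $\tilde H$ descend to $N$, and
$\Fr N=N\times_B\Fr E$. The class of the covering $\tilde M\to N$ has components
$\gamma_i=\ep_i\nu+\zeta_i\lambda$ with $\nu,\lambda\in H^1(N,\Z_2)$. We set
$\nu=0$ if $p=0$ and $\lambda=0$ if $r=0$.

Since $x^*w_2(B)=0$, the bundle $x^*TB$ has a frame. We complete it to a frame
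$e$ of $x^*E$ and use this $e$ for all maps to $M$ or $N$ that cover $x$. Any two
lifts of $x$ to $M$ are related by $X=X_0\theta$, where $\theta:\Sigma\to T$ has
winding classes $w^i\in H^1(\Sigma,\Z)$, and
\begin{equation}
u_L(X)=u_L(X_0)+\ep_iw^i\,,\qquad X^*\xi=X_0^*\xi+\zeta_iw^i\,. \label{wind}
\end{equation}
The GSO sign thus depends on the winding, and this is the effect missing from
\cite{keh}. By eq.(\ref{wind}) we can choose the reference map $X_0$ so that
\begin{equation}
u_L(X_0)=0\quad\mbox{if }p=1\,,\qquad X_0^*\xi=0\quad\mbox{if }r=1\,. \label{X0}
\end{equation}

The field $\check{\tilde H}$ does not in general descend to $N$, so we have to
construct the dual antisymmetric field. We pull all bundles back to $\Fr E$. The
classes $\kappa_L$ (if $p=1$) and $\xi$ (if $r=1$) define a $|\Gamma|$-fold cover
$M'$ of $\Fr M$. It is a principal torus bundle over $\Fr E$, in which $p+r$ of
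the circle factors are replaced by square roots. For these factors we may write
$\check F^i=2\check F'^i$, while the corresponding circles of $N$ have cocycles
$2\check{\tilde F}_i$. Since
\begin{equation}
(2\check F'^i)\,\check{\tilde F}_i=\check F'^i\,(2\check{\tilde F}_i)\,,
\label{two}
\end{equation}
the same $\sigma$ makes $(M',\Fr N)$ an ordinary dual pair. On $M'$ the field
(\ref{H}) is the pull-back of $\check H$, up to a gauge transformation. On
$\Fr N$ it is a new field $\check H_N$ with field strength $\tilde H$, whose
holonomy for $Y:\Sigma\to N$ we call $\hol_N(Y,e)$. The conditions (\ref{X0}) say
that $(X_0,e)$ lifts to $M'$, so eq.(\ref{hol}) for the new pair reads
\begin{equation}
\hol_N(Y,e)=\hol(X_0)\,
\exp\Big(2\pi i\int X_0^*A^i\wedge Y^*\tilde A_i\Big)\,. \label{holN}
\end{equation}

If $p=0$, the construction can be done over $B$, and $\check H_N$ is an ordinary
antisymmetric field on $N$. If $p=1$, a rotation of $e$ of class $\rho$ requires
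$X_0\to X_0\theta$ with $\ep_iw^i=\rho$ and $\zeta_iw^i=0$ mod 2. For any lift
$\tilde X$ of $x$ to $\tilde M$, the form $Y^*\tilde A_i-\tilde X^*\tilde A_i$ is
closed, with periods $\frac12Y^*\gamma_i$ mod $\Z$. Eqs.(\ref{hol},\ref{holN})
then give
\begin{equation}
\hol_N\to(-1)^{w^i\cdot Y^*\gamma_i}\,\hol_N=(-1)^{\rho\cdot Y^*\nu}\,\hol_N\,.
\label{frameN}
\end{equation}

We can now dualize. For fixed $x$ and fixed fermions, the action depends on the
lift $X$ only through $V^i=X^*A^i$,
\begin{equation}
S[V]=\pi\int\big(G_{ij}V^i\wedge *V^j+i\,b_{ij}V^i\wedge V^j\big)
+\int V^i\wedge J_i+S_0\,,
\end{equation}
where $J_i$ is bilinear in the fermions. The dual action is defined by the
Gaussian integral
\begin{equation}
e^{-\tilde S[W]}\propto\int{\cal D}V\,
\exp\Big(-S[V]-2\pi i\int V^i\wedge W_i\Big)\,. \label{gauss}
\end{equation}
We use the standard local result \cite{bus,has} that $\tilde S[Y^*\tilde A]$ is
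the $N=(1,1)$ action of the dual geometry, with
$\tilde G+\tilde b=(G+b)^{-1}$, once the vertical fermions are identified by
\begin{equation}
\tilde\psi_L=(G-b)\psi_L\,,\qquad\tilde\psi_R=-(G+b)\psi_R\,.
\end{equation}
Both maps are isometries from $G$ to $\tilde G$. In orthonormal frames, scaling
$b$ to zero deforms them to $+1$ and $-1$. The reflection of $d$ right-moving
fermions has the Jacobian $(-1)^{d\,n_R}$ found in \cite{keh}. The remaining
rotations are connected to the identity, so their Jacobian is a local term,
globally defined and independent of the spin structures. As usual, we absorb
local terms of this kind and the determinant in eq.(\ref{gauss}) into the
definition of the dual fields, the latter being the dilaton shift.

Consider next the integral over those $Y$ which cover $x$ and have prescribed
classes $Y^*\nu=y$ and $Y^*\lambda=z$. By eqs.(\ref{holN},\ref{gauss}), $Y$
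enters only through
\[
\exp\Big(-2\pi i\int(V^i-X_0^*A^i)\wedge Y^*\tilde A_i\Big)\,.
\]
Here $Y^*\tilde A_i=\tilde X^*\tilde A_i+\beta_i$ for a fixed lift $\tilde X$,
and $\beta_i$ runs over all closed forms with periods
$\frac12(\ep_iy+\zeta_iz)$ mod $\Z$. The integral over the exact part of
$\beta_i$ makes $V^i-X_0^*A^i$ closed. The sum over the periods of $\beta_i$
makes its class $w^i$ integral. Hence $V=X^*A$ for some $X=X_0\theta$.

Two phases remain. The one containing $\tilde X$ turns $\hol(X_0)$ into
$\hol(X)$, by eq.(\ref{hol}), and the half-periods give
$(-1)^{w^i\cdot(\ep_iy+\zeta_iz)}$. The normalization is that of the ordinary
duality, except that the constant mode of $Y$ has volume smaller by $|\Gamma|$.
We obtain
\begin{equation}
\int{\cal D}X\,\hol(X)\,e^{-S}\,(-1)^{y\cdot\ep_iw^i+z\cdot\zeta_iw^i}
=|\Gamma|\int_{Y^*\nu=y,\;Y^*\lambda=z}{\cal D}Y\,\hol_N(Y,e)\,e^{-\tilde S}\,,
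\label{pois}
\end{equation}
where $y=0$ if $p=0$ and $z=0$ if $r=0$.

It remains to expand $(-1)^Q$ in the characters that appear in eq.(\ref{pois}).
For $p=0$ the term $a\cdot u_L$ does not depend on the winding. For $p=1$ it is
$a\cdot\ep_iw^i$, which is the single character $y=a$. Similarly, the term
$q_R(X^*\xi)$ does not depend on the winding for $r=0$. For $r=1$ it is
$q_R(\zeta_iw^i)$, which is quadratic, and its expansion involves a Gauss sum.

The effect of this sum is easily seen on a world sheet of genus one. For the
$(+,+)$ spin structure, $q_s(z)=1$ on all three non-zero classes, so that
$\sum_z(-1)^{q_s(z)}=-2$. For each of the other three spin structures the sum is
$+2$. The Gauss sum therefore changes the sign of the $(+,+)$ contribution alone,
just as the Jacobian for one circle does, and for $d=1$ the two signs cancel.

At genus $g$ the even spin structures outnumber the odd ones by $2^g$ \cite{at},
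so that $\sum_z(-1)^{q_s(z)}=2^g(-1)^{n(s)}$. Shifting $z$ by $v$ and using
eq.(\ref{q}) gives the familiar identity
\begin{equation}
(-1)^{q_R(v)}=2^{-g}\,(-1)^{n_R}\sum_z(-1)^{q_R(z)+z\cdot v}\,. \label{gs}
\end{equation}
For $r=1$ we insert this with $v=\zeta_iw^i$ into eq.(\ref{Z}) and apply
eq.(\ref{pois}) to each term. The sum over $z$ becomes the sum over the sectors
$Y^*\lambda$. Including the Jacobian $(-1)^{d\,n_R}$, we find in all cases
\begin{equation}
Z[s_L,s_R]=2^{p+r-rg}\int'{\cal D}Y\,d\tilde\mu_f[e]\;\hol_N(Y,e)\,
e^{-\tilde S}\,(-1)^{t_Ln_L+(t_R+d+r)n_R+\tilde Q}\,. \label{main}
\end{equation}
The prime means that $Y$ is restricted by $Y^*\nu=s_L-s_R$ if $p=1$, and
\begin{equation}
\tilde Q=(1-p)\,a\cdot(Y,e)^*\tilde\kappa_L+q_R(Y^*\tilde\xi)\,.
\end{equation}
Here $\tilde\kappa_L$, which is needed only for $p=0$, is the spin structure on
$N$ induced from $\Fr E$. The class $\tilde\xi$ is $\lambda$ if $r=1$ and the
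pull-back of $\xi$ from $B$ if $r=0$.

For $p=0$, eq.(\ref{main}) has the form (\ref{Z}). It describes a type II string
on $N$ with spin structures $\tilde\kappa_L$ and $\tilde\kappa_L+\tilde\xi$.

For $p=1$, the left spin structure is determined by $s=s_R$ and the map, as
$s_L=s+Y^*\nu$, and only one sum over spin structures is left. This is a type 0
string on $N$, whose left-moving fermions change sign around the loops detected
by $\nu$. Its integrand is independent of the frame, because the signs
(\ref{frame}) and (\ref{frameN}) cancel when $a=Y^*\nu$. Since
$n_L=n(s)+q_s(Y^*\nu)$, the coefficient of $n(s)$ is $t+d+r$, and this
distinguishes 0A from 0B. Space-time fermions, which have $s_L\neq s_R$, occur
only as winding states.

The prefactor gives a check on both cases. Together with the weight of the sum
over spin structures it is
\begin{equation}
2^{-2g}\,2^{p+r-rg}=|\Gamma|^{1-g}\,2^{-(2-p)g}\,.
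\end{equation}
The last factor is the correct weight for two sums, or for one sum if $p=1$. The
first multiplies $e^{-2\tilde\phi}$ by $|\Gamma|$. This is what keeps
$e^{-2\phi}$ times the volume of the fibre invariant when $\tilde M$ is replaced
by $N$. The dual theories are thus the following.
\begin{center}
\begin{tabular}{l|c|c|c}
$\ep_L,\ep_R$ & dual target & dual string & change of $t$\\ \hline
both zero & $\tilde M$ & type II & $d$\\
exactly one zero & $\tilde M/\Z_2$ & type II & $d+1$\\
equal, non-zero & $\tilde M/\Z_2$ & type 0 & $d$\\
distinct, non-zero & $\tilde M/\Z_2^2$ & type 0 & $d+1$
\end{tabular}
\end{center}

The first line is the result of \cite{keh}. For a product with a circle of
radius $R$, the second and third lines give the dual radius $\alpha'/2R$ and
reproduce \cite{akp} and \cite{bg}. On a non-trivial circle bundle the second
line also modifies the exchange of Chern class and flux found in \cite{bem}. By
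eq.(\ref{two}) the exchange becomes
\begin{equation}
\Big(c=2k,\ \int_{S^1}H=l\Big)\ \longleftrightarrow\
\Big(c=2l,\ \int_{S^1}H=k\Big)\,, \label{kl}
\end{equation}
with type IIA mapped to type IIA and type IIB to type IIB.

In the last two lines the flux need not be integral. On $N$, the circle bundle
$\check{\tilde F}_i$ has a flat connection with holonomy $(-1)^{\gamma_i}$, which
differs from the given connection by the global form $\tilde A_i$. Hence
$\check{\tilde F}_i=\delta\check\alpha_i+\check\gamma_i$, where $\check\gamma_i$
is flat and $\check\alpha_i$ has form part $\tilde A_i$. The cochain
$\sigma+\check F^i\check\alpha_i$ then has form part $\tilde H$ and coboundary
$-\check F^i\check\gamma_i$. Evaluating the holonomy of this coboundary on a
3-cycle $C$ in two ways gives
$\exp(2\pi i\int_C\tilde H)=(-1)^{\int_Cc^i\cup\gamma_i}$. By eq.(\ref{w2}) we
have $\zeta_ic^i=0$ and $\ep_ic^i=w_2(N)$ on $N$, so that
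\begin{equation}
\int_C\tilde H=\frac12\int_Cw_2(N)\cup\nu\pmod\Z\,. \label{flux}
\end{equation}
The class $w_2\cup a$ is the GSO anomaly of \cite{det,kksw}. With $a=\nu$ it
becomes a class on the target, and eq.(\ref{flux}) shows that it is cancelled by
the antisymmetric field.

As an example, take the Hopf fibration $S^5\to\CP^2$, regarded as the angular
part of $\R^6\setminus\{0\}$. Eq.(\ref{w2}) forces $\ep_L=\ep_R=1$. The dual of
type IIB is therefore not type IIA on $\CP^2\times S^1$ with one unit of flux,
which would be anomalous. It is type 0A on $\CP^2\times(S^1/\Z_2)$, the quotient
being by a half-shift, with flux $\frac12$ through
$\mathbb{CP}^1\times(S^1/\Z_2)$. This agrees with eq.(\ref{flux}), and it
accounts on the world sheet for the observation of \cite{dlp} that all fermions
of the Hopf dual carry winding.

The second line of the table makes a prediction for D-brane charges, which lie
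in K-theory of degree $t$ twisted by $\xi$ and $H$ \cite{dfm}. We will now prove
it. Let $B$ be compact, and let $\xi\in H^1(M,\Z_2)$ be any class with non-zero
restriction $\zeta$ to the fibre. No spin condition is needed. Let
$\pi:M'\to M$ be the double cover defined by $\xi$, and let
$\tilde\pi:\tilde M\to N$ be the quotient by $\zeta/2$, with class $\lambda$. By
eq.(\ref{two}), $(M,\tilde M)$ and $(M',N)$ are both ordinary dual pairs over
$B$.

For an ordinary dual pair, the cochain $\check A^i\check{\tilde A}_i$ defines a
twisted Poincar\'e line bundle on the fibre product. Pulling back, multiplying by
this bundle and integrating over the torus is an isomorphism of twisted K-theory
of degree $-d$ \cite{brs,kv}. Let ${\cal P},{\cal P}'$ be these bundles and
${\cal T},{\cal T}'$ these isomorphisms for the two pairs.

The groups with a degree one twist are $K^j(M;\xi,H)=K_c^{j+1}(L_\xi;H)$, where
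$L_\xi$ is the real line bundle of class $\xi$ \cite{ah}. Its unit sphere bundle
is $M'$, so they are the groups of the mapping cone of $\pi^*$. We can apply the
same sequence to $N$ with an additional twist by $\lambda$. Since
$L_\lambda\oplus L_\lambda$ is complex, the two twists cancel by the Thom
isomorphism, and the connecting map becomes the transfer $\tilde\pi_!$. Omitting
the $H$-twists from the notation, we have two exact rows
\begin{equation}
\begin{array}{ccccccc}
K^j(M)&\stackrel{\pi^*}{\longrightarrow}&K^j(M')&\longrightarrow&
K^j(M;\xi)&\longrightarrow&K^{j+1}(M)\\[1mm]
\downarrow{\cal T}&&\downarrow{\cal T}'&&&&\downarrow{\cal T}\\[1mm]
K^{j-d}(\tilde M)&\stackrel{\tilde\pi_!}{\longrightarrow}&K^{j-d}(N)&
\longrightarrow&K^{j-d+1}(N;\lambda)&\longrightarrow&K^{j-d+1}(\tilde M)
\end{array} \label{rows}
\end{equation}

The left square commutes, by a twisted version of Mukai's relation between the
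Fourier transform and isogenies \cite{muk}. To see this, note that by the
projection formula both ${\cal T}'\pi^*$ and $\tilde\pi_!{\cal T}$ are given by
pulling back to $M\times_BN$, multiplying by a twisted bundle of rank two and
integrating over $T$. The two bundles are $(\pi\times1)_*{\cal P}'$ and
$(1\times\tilde\pi)_*{\cal P}$, and we must show that they are isomorphic.

On $M'\times_B\tilde M$, in the direction of $\zeta$, one has
$\check A=2\check A'$ and $\check{\tilde A}'=2\check{\tilde A}$ up to gauge
transformations. By bilinearity, ${\cal P}$ and ${\cal P}'$ pull back to the same
twisted line bundle with connection. Its direct image on $M\times_BN$ has rank
four and carries two involutions $U_1,U_2$, induced by the deck transformations
of $\pi$ and $\tilde\pi$. The $+1$ eigenbundle of $U_1$ is
$(1\times\tilde\pi)_*{\cal P}$, and that of $U_2$ is $(\pi\times1)_*{\cal P}'$.

On each fibre the line bundle has curvature $d\theta^i\wedge d\tilde\theta_i$,
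and $U_1,U_2$ are lifts, preserving the connection, of the translations of one
$\theta$ by $1$ and of its conjugate $\tilde\theta$ by $\frac12$. Their commutator
is the holonomy around a rectangle of area $\frac12$, so $U_1U_2=-U_2U_1$. The
involution $(U_1+U_2)/\sqrt2$ then conjugates $U_1$ into $U_2$ and identifies the
two eigenbundles.

All these operations are maps of K-theory spectra, and an isomorphism of kernels
gives a homotopy between the two composites. The left square of eq.(\ref{rows})
therefore induces a map of the mapping cones, which is an isomorphism by the five
lemma. We have proved that
\begin{equation}
K^j(M;\xi,H)\cong K^{j-d+1}(N;\lambda,H_N)\,. \label{K}
\end{equation}
Modulo 2, the shift of degree is the $d+1$ found on the world sheet. There is no
conflict with \cite{bar}, whose definition of duality requires the two twists to
be isomorphic on the fibre product, with a kernel of rank one.

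Both sides of eq.(\ref{K}) can be computed directly for the lens space
$M=S^{2m+1}/\Z_{2k}$ over $\CP^m$, with $H=0$ and $\xi\neq0$. The
$\Z_{2k}$-equivariant K-theory of the sign representation is
$\Z[\tau]/(1+\tau^k)$ in even degree, and the Gysin sequence of the sphere
divides it by $(1-\tau)^{m+1}$. By eq.(\ref{kl}) the dual is $\CP^m\times S^1$
with $k$ units of flux. There the monodromy around the circle acts on
$K^0(\CP^m)=\Z[\tau]/(1-\tau)^{m+1}$ as $-\tau^{\pm k}$, the sign coming from
$\lambda$, and the groups follow from the Mayer--Vietoris sequence. Both
computations give
\begin{equation}
K^0=0\,,\qquad K^1=\Z[\tau]\big/\big(1+\tau^k,\,(1-\tau)^{m+1}\big)\,,
\end{equation}
which is $\Z_{2^{m+1}}$ for $\mathbb{RP}^{2m+1}$. The groups agree in the same
degree, although one circle has been dualized.

Finally, we have assumed throughout a free torus action, a geometric dual and an
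NS-NS background. Fixed points, bundles with monodromy and Ramond-Ramond fluxes
are not treated here. Within this class, type IIA is dual to type IIB exactly
when the action lifts to at least one of the two spin structures and $d+r$ is
odd.

\end{document}
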